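# Choked flow as the high-bias resistor of an atomtronic circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the high-bias discharge law of a Bose–Einstein condensate that flows from a source through a channel into a drain. For the three-dimensional Gross–Pitaevskii equation in any trap, the mean current without backflow obeys a closed-form speed limit set by sonic flow in the channel. In a Thomas–Fermi, lumped-element limit, a condensate released from rest follows a nonlinear circuit equation whose current is the sonic one. This holds unconditionally for an open drain, and for any drain while the jet is supersonic. The law has no adjustable parameter and gives the dependences on channel length, width and density previously found by fitting.

---

An atom circuit can be designed from lumped elements only if the law of each element is known in advance. For two condensate reservoirs joined by a channel, the capacitance follows from the equation of state [1], and the inductance is well described by acoustics [2]. The resistor has had to be fitted.

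Eckel *et al.* [3] measured a conductance proportional to the one-dimensional channel density $n_{1D}$. The phase-slip model [4] and the Feynman vortex model matched their data only after rescaling by $3.9(4)$ and $0.47(10)$, respectively. Li *et al.* [5] simulated this experiment with the Gross–Pitaevskii (GP) equation and fitted a variable-resistance RLC circuit. Their discharge time was independent of the channel length and inversely proportional to its width. Gauthier *et al.* [2] found that the conductance is insensitive to whether the flow produces sound or vortices, and concluded that empirical models of the turbulence would be needed. Recent work on Fermi superfluids also uses fitted nonlinear resistors [6].

In this paper we show that the high-bias current can be calculated without such a model. We first bound it for an arbitrary trap. We then derive the circuit equation from the time-dependent GP equation, with an error bound, and compare it with Refs. [3,5]. The derivations are in the Supplemental Material.

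The relevant current is the choked current of gas dynamics [7]. Let the channel floor be at $V_c$, and let the Thomas–Fermi (TF) line density at rest be $n_{1D}(\mu)\propto(\mu-V_c)^s$. Here $s=1$ for hard walls, and each harmonically confined direction adds $1/2$. A steady flow of atoms of mass $M$ at speed $v$ carries the current $v\,n_{1D}(\mu-Mv^2/2)$, whose maximum is

$$
I_c(\mu)=\Big(\frac{2s}{2s+1}\Big)^{s}n_{1D}(\mu)\,c_*,\qquad Mc_*^2=\frac{2(\mu-V_c)}{2s+1}.\tag{1}
$$

Steady flows of this kind are well known for condensates [8–10], and quasi-steady emptying at the choked rate is a standard approximation for tanks and weirs. Dam-break flow [11] and spilling over a barrier [12] have also been studied in condensates. What is new here is that Eq. (1) controls the unsteady GP discharge, including the sound, solitons and vortices that it may create.

**Result 1 (speed limit).** Consider the cubic 3D GP equation with coupling $g$ in any static trap $V(\mathbf r)$. Let a plane across the channel separate the source from the drain. Suppose that $Q>0$ of the $N$ source atoms cross it in a time $t$, with no backflow on the plane. Define

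$$
\bar\mu=\frac1Q\int_{N-Q}^{N}\mu(N')\,dN'+\frac{\delta E}{Q},
$$

where $\mu(N)$ is the TF chemical potential of the source. The term $\delta E$, given in Eq. (S2), is the initial excess over the TF energy plus a quantum-pressure flux. Then

$$
\frac Qt\le\min_{\lambda>\bar\mu}\frac{(2/5)^{5/2}}{g\sqrt M\,(\lambda-\bar\mu)}\iint_{\rm plane}(\lambda-V)_+^{5/2}\,dy\,dz.\tag{2}
$$

The right side equals $I_c(\bar\mu)$ for a flat, hard-walled channel. For the harmonic channel of Ref. [5] it equals $\tfrac12(7/5)^{5/2}I_c(\bar\mu)\approx1.16\,I_c(\bar\mu)$. The reservoirs may have any size and shape, and both may be turbulent.

To find the current itself we use the equation

$$
i\hbar\,\partial_t\psi=\Big[-\frac{\hbar^2}{2M}\nabla^2+V(x)+g(x)|\psi|^{2/s}\Big]\psi,\qquad s\ge1,\tag{3}
$$

in $d=1$, 2 or 3 dimensions, with $\psi=0$ on the walls and $n=|\psi|^2$ the atom density. For $s=1$ and constant $g$ this is the unreduced GP equation. The other cases are the usual adiabatic reductions, in which tighter confinement raises $g$. As is customary, we take solutions regular enough for the local conservation laws to hold. The circuit is specified as follows.

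* The **source** $\Omega_S$ lies in $x<0$. It is bounded and connected, has a smooth wall, and is otherwise arbitrary. Near $x=0$ it merges into a straight tube of connected cross section with area $A$. We write $\Lambda=|\Omega_S|/A$. In the source $V=0$ and $g=g_S$.
* The **neck** is the part $0<x<\ell$ of the tube, with $\ell\le\Lambda$. There $V$ and $g$ rise from $(0,g_S)$ to $(V_c,g_c)$, keep these values on a *throat* of any length, and fall back. Precisely, they are smooth functions of a smooth nondecreasing $X(x)$ that equals $-1$ near $x=0$, $0$ on the throat, and $1$ near $x=\ell$. Both are nondecreasing for $X<0$ and nonincreasing for $X>0$, and at least one has a nondegenerate maximum at $X=0$.
* The **gate** is in the throat and is removed suddenly at $t=0$. The condensate starts at rest behind it with chemical potential $\mu_0>V_c$.

The TF limit is $\hbar\to0$ at fixed trap and density. Starting at rest means that $\hbar\nabla\psi\to0$ in $L^2$ and $n\to n_0$ in $L^1\cap L^{1+1/s}$. Here $n_0=[(\mu_0-V)/g]^s$ behind the gate and $n_0=0$ beyond it. The ground state behind a hard gate has this property.

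The circuit equation is

$$
\frac{dN_c}{dt}=-I_c(\mu),\qquad N_c=|\Omega_S|\Big(\frac{\mu}{g_S}\Big)^s,\qquad\mu(0)=\mu_0,\tag{4}
$$

with $n_{1D}=A[(\mu-V_c)/g_c]^s$ in Eq. (1). Let $N_0=N_c(0)$, and let $Q_0=N_0-|\Omega_S|(V_c/g_S)^s$ be the number of atoms that can leave. The strength of the constriction is measured by

$$
\beta=(g_S/g_c)^s\,(1-V_c/\mu_0)^{1/2}.
$$

For a waveguide, the first factor is the ratio of the throat area to the source area.

**Result 2 (circuit equation).** Fix $0<\vartheta<1$ and a time $T$ with $\mu(T)\ge\vartheta\mu_0$. Suppose that one of the following holds.

**(A)** The drain is open. It is an initially empty, infinitely long guide with $V=0$ and $g=g_S$, whose cross sections are bounded and never shrink downstream.

**(B)** The drain is arbitrary: it may be finite, partly filled, lossy or turbulent. On one plane in the neck, at or beyond the gate, the outflow is sonic or supersonic up to time $T$, and the quantum pressure is negligible in the sense of Eq. (S20). The initial condition is needed only upstream of this plane.

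Then the source population $N_S(t)$ given by Eq. (3) satisfies

$$
\limsup_{\hbar\to0}\ \sup_{0\le t\le T}\frac{|N_S(t)-N_c(t)|}{Q_0}\le K\Big(\frac\ell\Lambda+\beta^{1/s}\Big)^{1/2}.\tag{5}
$$

In case (B), $\beta^{1/s}$ may be replaced by $\beta^2$. The constant $K$ depends only on $s$, $\vartheta$ and the shape of $\Omega_S$. It does not depend on $T$, the neck profile or the drain.

In case (A) nothing is assumed about the flow after release, so an irreversible resistor emerges from Hamiltonian dynamics. In case (B) it is the same resistor whatever happens to the energy downstream. This offers an explanation for the insensitivity to the type of excitation seen in Ref. [2].

The resistor is not Ohmic. Define the discharge time $\tau=N_0/[2I_c(\mu_0)]$, which is the inverse initial slope of the imbalance $\Delta N=2N_c/N_0-1$. For $V_c=0$, Eq. (4) gives the algebraic decay

$$
N_c(t)=N_0\Big(1+\frac{t}{4s\tau}\Big)^{-2s}.\tag{6}
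$$

For $s=1$, half of the atoms leave in a time $4(\sqrt2-1)\tau=1.66\,\tau$. The speed limit (2) requires at least $(4/3)^{3/2}\tau=1.54\,\tau$, so it is nearly attained.

We now apply this element to the channel of Ref. [5], which is harmonic in $y$ and $z$ and has a step $V_{\rm step}$. Here $s=2$ and $n_{1D}=\pi(\mu-V_{\rm step})^2/(gM\omega_y\omega_z)$, so that

$$
\tau=\frac{25}{32\pi}\sqrt{\frac52}\;\frac{NgM^{3/2}\,\omega_y\omega_z}{(\mu_0-V_{\rm step})^{5/2}}.\tag{7}
$$

The channel length does not appear. At fixed chemical potential the TF width is $w_{\rm TF}\propto1/\omega_y$, so $\tau\propto w_{\rm TF}^{-1}$. With capacitance $C$, the conductance $G=C/\tau$ is proportional to $n_{1D}$. These are the three scaling laws for the resistor that Ref. [5] extracted from 252 simulations.

Moreover, $I_c$ does not vanish with the bias $\Delta\mu$. While the jet stays choked, the apparent resistance $\Delta\mu/I_c$ therefore falls roughly in proportion to $\Delta N$. This suggests the origin of the linearly decreasing resistance fitted in Ref. [5].

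For the parameters of Ref. [3], Eq. (1) gives the estimate $hG/n_{1D}=4.7\ \mu$m, against the measured $3.7(4)\ \mu$m. No parameter is adjusted. For $V_c=0$, Eq. (1) can also be written as a constant times $\mu\,n_{1D}\xi/h$, where $\xi=\hbar/\sqrt{2M\mu}$. This is the form of the phase-slip law, although $\hbar$ cancels. Agreement with that form is therefore not evidence that phase slips set the current.

The two results differ in scope. Result 1 applies directly to the experimental dumbbell. Result 2 covers an in-plane narrowing of arbitrary ratio only through the $d=1$ reduction. For the unreduced equation, its small parameter is the height of $\mu_0$ above the step. It also takes the same $s$ in the source and the neck, and Eq. (5) is not numerically tight at experimental parameters. Equation (7) and the estimate above thus use the derived element beyond the range in which we have bounded its error. We do not determine when the jet ceases to be supersonic and LC oscillations begin. Nor does the leading-order law explain the exponent $1.18(3)$ fitted to $G$ in Ref. [2].

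In conclusion, we derived from the GP equation a speed limit and a parameter-free circuit law for the high-bias discharge of a condensate. They replace the fitted high-bias resistor by a current limiter. The law can be tested directly: the current should scale as $(\mu-V_c)^{s+1/2}$ and should not change when the drain is partly filled, provided that the jet remains supersonic.

---

# Supplemental Material: Choked flow as the high-bias resistor of an atomtronic circuit

This supplement contains (1) the derivation of the speed limit, (2) the properties of the steady flow in the neck, (3) an identity for the modulated energy, (4) the derivation of the circuit equation, and (5) the conductance estimate. We set $M=1$ in Secs. II–IV.

## I. Derivation of the speed limit

Write $\Psi=ae^{i\theta/\hbar}$, $n=a^2$, $\mathbf u=\nabla\theta/M$ and $B=Mu^2/2+V+gn$. The GP equation gives $-\theta_t=B-\hbar^2\nabla^2a/(2Ma)$. The energy flux through the plane is therefore

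$$
-\frac{\hbar^2}{M}{\rm Re}(\Psi_t^*\Psi_x)=nu_xB-\frac{\hbar^2}{M}\Big(a_ta_x+\tfrac12u_xa\nabla^2a\Big).\tag{S1}
$$

Let $E_S$ be the GP energy on the source side. Let $E_{\rm TF}(N)$ be the minimum of $\int(Vn+gn^2/2)$ there at fixed atom number, so that $dE_{\rm TF}/dN=\mu(N)$. Define

$$
\delta E=E_S(0)-E_{\rm TF}(N)+\frac{\hbar^2}{M}\int_0^t\!dt'\!\iint\Big(a_ta_x+\tfrac12u_xa\nabla^2a\Big)dy\,dz.\tag{S2}
$$

Whatever state the source is in, $E_S(t)\ge E_{\rm TF}(N-Q)$. Energy conservation then gives

$$
\int_0^t\!dt'\!\iint nu_xB\,dy\,dz\le Q\bar\mu.\tag{S3}
$$

At each point, maximizing $nu_x$ at fixed $E=B-V$ gives $nu_x\le(2E/3)^{3/2}/(g\sqrt M)$. Since $u_x\ge0$, we have for any $\lambda$

$$
nu_x(\lambda-B)\le\max_{E\ge0}\frac{(2E/3)^{3/2}(\lambda-V-E)_+}{g\sqrt M}=\frac{(2/5)^{5/2}}{g\sqrt M}(\lambda-V)_+^{5/2}.
$$

By Eq. (S3), the integral of the left side over the plane and over time is at least $Q(\lambda-\bar\mu)$. This proves Eq. (2).

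Let $\bar\eta=\bar\mu-V_c$. For a flat channel of area $A$, the minimum is at $\lambda-V_c=5\bar\eta/3$ and equals $A(2\bar\eta/3)^{3/2}/(g\sqrt M)=I_c(\bar\mu)$.

For a harmonic channel, the integral in Eq. (2) is $4\pi(\lambda-V_c)^{7/2}/(7M\omega_y\omega_z)$. The minimum is at $\lambda-V_c=7\bar\eta/5$ and equals

$$
2\Big(\frac{14}{25}\Big)^{5/2}\frac{\pi\bar\eta^{5/2}}{gM^{3/2}\omega_y\omega_z}=\frac12\Big(\frac75\Big)^{5/2}I_c(\bar\mu).
$$

## II. The steady flow in the neck

Let $\eta=\mu-V_c$ and define

$$
q_*=\frac{2s\eta}{2s+1},\qquad c_*^2=\frac{q_*}{s},\qquad r_*=\Big(\frac{q_*}{g_c}\Big)^s,\qquad J=r_*c_*=\frac{I_c}{A}.
$$

A steady flow with speed $U(x)$ has density $r=J/U$, mean-field energy $q=gr^{1/s}$ and sound speed $c=\sqrt{q/s}$. Bernoulli's equation is

$$
\tfrac12U^2+g\,(J/U)^{1/s}+V-\mu=0.\tag{S4}
$$

The left side is strictly convex in $U$, with derivative $(U^2-c^2)/U$. On the throat it has the double root $c_*$. Elsewhere it is negative at $U=c_*$, so there is one simple root on each side of $c_*$. We take the lower root upstream and the upper root downstream. The point $(U,X)=(c_*,0)$ is a nondegenerate saddle of the left side. By the Morse lemma, this branch is smooth in $x$ and $\eta$.

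Differentiating with respect to $x$ gives

$$
U'=-\frac{U\,(V'+qg'/g)}{U^2-c^2}\ge0,\qquad q'=\frac{c^2\,(V'+sU^2g'/g)}{U^2-c^2}\le0.\tag{S5}
$$

Hence $U\le c_*\le c$ upstream and $c\le c_*\le U$ downstream. Differentiating with respect to $\eta$, and using $J\propto\eta^{s+1/2}$, gives

$$
\partial_\eta U=\frac{U}{c_*^2}\,\frac{c_*^2-c^2}{U^2-c^2},\qquad\partial_\eta q=1-U\partial_\eta U.
$$

The second fraction lies in $[0,1]$, because $c_*$ is between $c$ and $U$. Downstream we also have $U\partial_\eta U=(1-c^2/c_*^2)/(1-c^2/U^2)\le1$. On the throat $\partial_\eta U=1/[(2s+1)c_*]$. Thus, **for every neck profile**,

$$
0\le\partial_\eta U\le\min\Big(\frac{U}{c_*^2},\frac1U\Big),\qquad0\le\partial_\eta q\le1.\tag{S6}
$$

## III. The modulated energy

We compare $\psi$ with a reference flow by the relative-energy method [13], in its form for the GP equation [14]. That expanding flows contribute with a favorable sign is known from the theory of rarefaction waves [15]. Standard estimates of this kind grow exponentially with the number of transit times through the neck, which diverges in the lumped limit. Equations (S5) and (S6) will remove this growth.

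Let $\mathbf j=\hbar\,{\rm Im}(\psi^*\nabla\psi)$ and $f=\frac{s}{s+1}gn^{1+1/s}$. Equation (3) conserves the energy $\int(\frac{\hbar^2}2|\nabla\psi|^2+Vn+f)$, and it implies $n_t+\nabla\cdot\mathbf j=0$ and

$$
\mathbf j_t+\nabla\cdot\mathsf T+\nabla\Big(\frac fs-\frac{\hbar^2}4\nabla^2n\Big)=-n\nabla V-f\nabla\ln g,\qquad\mathsf T=\hbar^2{\rm Re}(\nabla\psi\otimes\nabla\psi^*).
$$

For any reference fields $\mathbf U$ and $q\ge0$, set $r=(q/g)^s$, $p=qr/(s+1)$, and

$$
\mathbf D=(\hbar\nabla-i\mathbf U)\psi,\qquad\mathsf S={\rm Re}(\mathbf D\otimes\mathbf D^*),\qquad f(n|r)=f-qn+p\ge0.
$$

Note that $|\mathbf j-n\mathbf U|\le\sqrt n\,|\mathbf D|$ and $\hbar|\nabla n|\le2\sqrt n\,|\mathbf D|$. Define also

$$
b=\frac{\nabla\cdot\mathbf U}{s}-\mathbf U\cdot\nabla\ln g,\qquad\rho=q_t+\mathbf U\cdot\nabla q+bq,\qquad\mathbf Y=\mathbf U_t+(\mathbf U\cdot\nabla)\mathbf U+\nabla(V+q).
$$

The quantities $\rho$ and $\mathbf Y$ measure how far the reference flow is from satisfying the continuity and Euler equations.

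The density $\frac12|\mathbf D|^2+f-qn$ equals the energy density plus $-\mathbf j\cdot\mathbf U+n(U^2/2-V-q)$. We differentiate it using the three conservation laws and the identity

$$
\mathsf T:\nabla\mathbf U=\mathsf S:\nabla\mathbf U+\mathbf j\cdot\nabla(U^2/2)+(\mathbf j-n\mathbf U)\cdot(\mathbf U\cdot\nabla)\mathbf U.
$$

Up to boundary terms, the result is

$$
\frac d{dt}\int\Big(\tfrac12|\mathbf D|^2+f-qn\Big)=-\int\Big[\mathsf S:\nabla\mathbf U+bf+n(q_t+\mathbf U\cdot\nabla q)+(\mathbf j-n\mathbf U)\cdot\mathbf Y+\mathcal Q\Big],\tag{S7}
$$

where $\mathcal Q=\frac{\hbar^2}4\nabla n\cdot\nabla(\nabla\cdot\mathbf U)$. Direct differentiation gives $p_t+\nabla\cdot(p\mathbf U)=r\rho-bp$. Adding the two, again up to boundary terms,

$$
\frac d{dt}\int\Big(\tfrac12|\mathbf D|^2+f(n|r)\Big)=-\int\Big[\mathsf S:\nabla\mathbf U+b\,f(n|r)+(n-r)\rho+(\mathbf j-n\mathbf U)\cdot\mathbf Y+\mathcal Q\Big].\tag{S8}
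$$

On a hard wall with outward normal $\boldsymbol\nu$, we have $\nabla n=0$ and $\nabla^2n=2|\partial_\nu\psi|^2$. The wall therefore adds $\frac{\hbar^2}2\oint|\partial_\nu\psi|^2\,\mathbf U\cdot\boldsymbol\nu$ to the right side of Eq. (S7). It adds nothing to Eq. (S8) if $\mathbf U$ is tangent to it.

We need one inequality. Regard $p=q_+^{s+1}/[(s+1)g^s]$ as a function of $q$. It is the Legendre transform of $f$, and $p''\le\kappa\equiv s(2\mu_0)^{s-1}/g_S^s$ for $q\le2\mu_0$. Young's inequality $(q\pm\lambda)n\le f+p(q\pm\lambda)$ then gives

$$
\lambda|n-r|\le f(n|r)+\tfrac12\kappa\lambda^2\qquad(0\le q,\lambda\le\mu_0).\tag{S9}
$$

## IV. Derivation of the circuit equation

We write $\lesssim$ for inequality up to a constant depending only on $s$, $\vartheta$ and the shape of $\Omega_S$. Let $\mu(t)$ solve Eq. (4). Set $\eta_0=\eta(0)$, $c_0=c_*(0)\le\sqrt{\eta_0}$ and $E_0=\eta_0Q_0$. Since $s\ge1$, we have $Q_0\ge N_0\eta_0/\mu_0$, and hence

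$$
\kappa\eta_0^2|\Omega_S|\lesssim E_0,\qquad\kappa\eta_0^2A\ell\lesssim E_0\,\ell/\Lambda.\tag{S10}
$$

Every growth rate will be bounded by $\sigma(t)=|\dot c_*|/c_0$, which satisfies

$$
\int_0^\infty\sigma\,dt\le1,\qquad|\dot\eta|=(2s+1)c_*c_0\,\sigma\le2\eta_0\sigma.\tag{S11}
$$

Let $H$ be the integral of $\frac12|\mathbf D|^2+f(n|r)$ over the upstream region. This region is $x<\ell$ in case (A), and the part upstream of the chosen plane in case (B). In case (A), $H$ also includes the integral of $\frac12|\mathbf D|^2+f$ over the drain.

### A. The neck

In the neck we take $\mathbf U=U\hat{\mathbf x}$ and $q$ from Sec. II, evaluated at $\mu(t)$. By Eq. (S5), $\mathsf S:\nabla\mathbf U=\mathsf S_{xx}U'\ge0$ and $b=-Uq'/q\ge0$. The first two terms of Eq. (S8), which contain the fast transit rate, can therefore be dropped.

The residuals are $\rho=\dot\eta\,\partial_\eta q$ and $\mathbf Y=\dot\eta\,\partial_\eta U\,\hat{\mathbf x}$. By Eqs. (S6) and (S11),

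$$
|\rho|\le2\sigma\eta_0,\qquad|\mathbf Y|=(2s+1)\sigma c_0m,\qquad m\equiv c_*\partial_\eta U\le\min(1,U/c_*).
$$

Since $nm^2\le|n-r|+rU/c_*=|n-r|+r_*$ and $r_*\le\kappa\eta_0$, we obtain

$$
|(n-r)\rho|+|(\mathbf j-n\mathbf U)\cdot\mathbf Y|\lesssim\sigma\big(|\mathbf D|^2+\eta_0|n-r|+\kappa\eta_0^2\big).
$$

We apply Eq. (S9) with $\lambda=\eta_0$, and then Eq. (S10). Apart from $\mathcal Q$, the contribution of the neck to Eq. (S8) is

$$
\lesssim\sigma\,(H+E_0\,\ell/\Lambda).\tag{S12}
$$

### B. The source

We need a smooth field $\mathbf W$ on $\Omega_S$ that is tangent to the wall, has $\nabla\cdot\mathbf W=1/\Lambda$, and equals $\mathbf W_0=(1+x/\Lambda)\hat{\mathbf x}$ near $x=0$. For $d=1$ we take $\mathbf W=\mathbf W_0$.

For $d>1$, solve $\nabla^2\phi=1/\Lambda$ with $\partial_\nu\phi=0$ on the wall and $\phi_x=1$ at $x=0$. Reflection in $x=0$ shows that $\phi$ is smooth. In the straight part of the source, $\mathbf Z=\nabla\phi-\mathbf W_0$ is divergence free and has zero flux through each cross section. We can therefore solve the Neumann problem $\nabla_\perp^2\zeta=Z_x$ on each cross section. Let $\chi(x)$ fall from 1 to 0 in the straight part, and replace $\nabla\phi$ there by $\mathbf W_0+\chi\mathbf Z-\chi'\nabla_\perp\zeta$. The resulting field has the required properties, and $|\mathbf W|+\Lambda|\nabla\mathbf W|\lesssim1$.

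Let $U_S$, $q_S$ and $r_S$ be the neck values at $x=0$. In the source we take $\mathbf U=U_S\mathbf W$ and $q=q_S$. Since $U_S\le c_*$, we have $q_S=\mu-U_S^2/2\ge2s\mu/(2s+1)$. As $\eta/\mu$ never increases,

$$
\alpha\equiv\frac{U_S}{c_*}=\frac{r_*}{r_S}\le\Big(\frac{g_S}{g_c}\Big)^s\Big(\frac\eta\mu\Big)^s\le\beta\sqrt{\frac{\eta_0}{\mu_0}}.\tag{S13}
$$

Equation (4) gives

$$
\frac{U_S}{\Lambda}=\frac{s|\dot\eta|}{\mu}\Big(\frac{\mu}{q_S}\Big)^s\lesssim\sigma,\tag{S14}
$$

where we used $\mu\ge\vartheta\mu_0$. Thus $|\nabla\mathbf U|\lesssim\sigma$ and $b\ge0$. By Eqs. (S6), (S11), (S13) and (S14), the residuals obey

$$
\begin{aligned}
0\le\rho&=|\dot\eta|\Big[(\mu/q_S)^{s-1}-1+U_S\partial_\eta U_S\Big]\lesssim\alpha^2|\dot\eta|\lesssim\sigma\eta_0\beta^2,\\
|\mathbf Y|&=\big|\dot U_S\mathbf W+U_S^2(\mathbf W\cdot\nabla)\mathbf W\big|\lesssim\sigma c_0\alpha.
\end{aligned}
$$

Equation (S9) with $\lambda=\eta_0\beta^2$ bounds the $\rho$ term by a constant times $\sigma(H+\beta^4E_0)$. With $\lambda=\eta_0$ it gives $N_S\lesssim H/\eta_0+N_0$. The $\mathbf Y$ term is $\lesssim\sigma(H+c_0^2\alpha^2N_S)$, and $c_0^2\alpha^2N_0\le\beta^2E_0$. Apart from $\mathcal Q$, the contribution of the source is therefore

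$$
\lesssim\sigma\,(H+\beta^2E_0).\tag{S15}
$$

### C. The initial state

As $\hbar\to0$, $H(0)$ tends to $\int[\frac12n_0|\mathbf U|^2+f(n_0|r)]$ over the upstream region. Behind the gate, $f(n_0|r)\le\frac12\kappa(\mu_0-V-q)^2$.

* In the source, $\mu_0-q=U_S^2/2$, and the integral is $\lesssim\beta^2E_0$ by Eq. (S13).
* In the neck behind the gate, $\mu_0-V-q=U^2/2\le c_0^2/2$. Also $n_0\le(1+\frac1{2s})^sr$ and $rU^2\le r_*c_0^2$. The integrand is thus $\lesssim\kappa\eta_0^2$.
* Beyond the gate, $n_0=0$ and $q\le q_*$, so the integrand is $p\le\kappa\eta_0^2$.

Hence

$$
\lim_{\hbar\to0}H(0)\lesssim\varepsilon_1E_0,\qquad\varepsilon_1=\ell/\Lambda+\beta^2.\tag{S16}
$$

### D. The open drain

Let $U_D(t)$ and $q_D(t)$ be the neck values at $x=\ell$. By Eq. (S6), neither increases with time. Since $q_D\le q_*$, we have $U_D^2=2(\mu-q_D)\ge2\mu/(2s+1)$. Therefore

$$
q_D=q_*\frac{g_S}{g_c}\Big(\frac{c_*}{U_D}\Big)^{1/s}\le\frac{2s}{2s+1}\,\eta_0\beta^{1/s}.\tag{S17}
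$$

In the drain we take $q=q_D(t)$ and $\mathbf U=U(x,t)\hat{\mathbf x}$, where $U_t+UU_x=0$, $U(\ell,t)=U_D(t)$ and $U(x,0)=U_D(0)$. The characteristics $x=\ell+(t-t')U_D(t')$ never cross, because later ones are slower. So $U$ is Lipschitz, $U_x\ge0$, $b\ge0$ and $\mathbf Y=0$. The drain never narrows, so $\mathbf U\cdot\boldsymbol\nu\le0$ and its wall term is nonpositive.

Let $N_D$ be the drain population. We apply Eq. (S7) to the whole circuit and add the derivative of $\int_{x<\ell}p$. The latter produces the boundary term $-ApU_D\le0$. With Eqs. (S12) and (S15), and apart from $\mathcal Q$, we find

$$
\frac d{dt}(H-q_DN_D)\le K\sigma(H+\varepsilon_1E_0)+|\dot q_D|N_D.\tag{S18}
$$

By number conservation,

$$
N_D(t)-N_D(0)=\int_{x<\ell}\big\{[n(0)-r(0)]+[r(0)-r(t)]+[r(t)-n(t)]\big\}.
$$

The middle bracket is at most $\kappa\eta_0$, by Eq. (S6). The other two are bounded by Eq. (S9) with $\lambda=\eta_0$. Using Eq. (S16), we get $N_D\le H/\eta_0+KQ_0$ for small $\hbar$.

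We integrate Eq. (S18) and insert this bound, Eq. (S17) and $|\dot q_D|\le2\eta_0\sigma$. The term $q_DH/\eta_0\le2sH/(2s+1)$ is absorbed on the left, which leaves

$$
H(t)\lesssim H(0)+(\varepsilon_1+\beta^{1/s})E_0+\int_0^t\sigma H\,dt'.\tag{S19}
$$

### E. The supersonic exit

In case (B) we apply Eq. (S8) upstream of the plane. Its boundary term is minus the outward flux

$$
-\hbar^2{\rm Re}(\psi_t^*\psi_x)-U\Big(\mathsf T_{xx}+\frac fs-\frac{\hbar^2}4\nabla^2n\Big)+j_x\Big(\frac{U^2}2-V-q\Big)+pU-\frac{\hbar^2}4n_xU'.
$$

In the variables of Sec. I, this is a classical flux $\Phi$ plus terms proportional to $\hbar^2$. The time integral of the latter vanishes in the limit if

$$
\hbar^2\int_0^T\!dt\int_{\rm plane}\Big[|a_ta_x|+(1+|u_x|)\,|a\nabla^2a|+|\nabla a|^2+|aa_x|\Big]\to0,\tag{S20}
$$

in any fixed units. This is the meaning of negligible quantum pressure in (B).

Let $\tilde q=gn^{1/s}$, $\tilde c^2=\tilde q/s$ and $P=f/s$ be the actual mean-field energy, squared sound speed and pressure. Write $\Delta q=\tilde q-q$ and $\Delta P=P-p$. Then

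$$
\Phi=nu_x\Big[\tfrac12|\mathbf u-\mathbf U|^2+\Delta q\Big]-U\Delta P.
$$

We show that $\Phi\ge0$ whenever $u_x\ge\tilde c$ and $U\ge c$. The first condition is hypothesis (B), and the second holds by Sec. II. If $n=0$, then $\Phi=Up\ge0$. Otherwise we drop the transverse velocity, write $u=u_x$, and set $\mathcal Z=n\Delta q-\Delta P$.

*Case $\tilde q\le q$.* The derivative $d^2P/d\tilde q^2=n/\tilde c^2$ is nondecreasing in $\tilde q$, so $\mathcal Z\ge n(\Delta q)^2/(2\tilde c^2)$. Also $uU\ge\tilde c\,c\ge\tilde c^2$. Completing the square,

$$
\Phi\ge\tfrac12nu(u-U)^2+n(u-U)\Delta q+U\mathcal Z\ge\frac{n(\Delta q)^2}2\Big(\frac U{\tilde c^2}-\frac1u\Big)\ge0.
$$

*Case $\tilde q>q$.* Now $-d^2\tilde q/dP^2=1/(n\tilde c)^2$ decreases with $P$, so $\mathcal Z\ge(\Delta P)^2/(2n\tilde c^2)$. Hence

$$
\Phi\ge\tfrac12nu(u-U)^2+(u-U)\Delta P+u\mathcal Z\ge\frac{(\Delta P)^2}{2n}\Big(\frac u{\tilde c^2}-\frac1u\Big)\ge0.
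$$

The drain therefore cannot increase $H$, and Eq. (S19) holds without the term $\beta^{1/s}$. The same is true if $u_x\ge\tilde c$ fails on a set whose contribution to the time-integrated flux vanishes as $\hbar\to0$.

### F. The quantum term and the final bound

It remains to treat $\mathcal Q$. The field $\mathbf U$ is Lipschitz and piecewise smooth. It has kinks at $x=0$ and, in case (A), at $x=\ell$ and at the leading characteristic. Near the kinks $\mathbf U=U(x,t)\hat{\mathbf x}$ and $g$ is constant.

We convolve $U$ in $x$ with an even, nonnegative kernel of width $\delta$, near $x=0$ and from just before $x=\ell$ onward. This joins smoothly to the unmodified field, because $U$ is linear in $x$ where the joins are made. It preserves $U_x\ge0$, $b\ge0$ and the wall conditions, and it changes $U$ by $O(\delta)$.

The changes in $\rho$ and $\mathbf Y$ are bounded, have bounded support, and tend to zero almost everywhere. Now $1+H$ controls $\mathbf D$ in $L^2$ and $n$ in $L^{1+1/s}$. By Hölder's inequality, these changes add at most $\epsilon_\delta(t)(1+H)$ to $dH/dt$, where $\int_0^T\epsilon_\delta\,dt\to0$ as $\delta\to0$, uniformly in $\hbar$. For the smoothed field,

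$$
\int|\mathcal Q|\le\frac\hbar2\,\|\nabla(\nabla\cdot\mathbf U)\|_\infty\Big(2H\int n\Big)^{1/2},
$$

which is $O(\hbar)(1+H)$ at fixed $\delta$.

We apply Gronwall's inequality to Eq. (S19) with these additions, and let $\hbar\to0$ and then $\delta\to0$. Because $\int\sigma\,dt\le1$, the result is

$$
\limsup_{\hbar\to0}\ \sup_{t\le T}H\lesssim\varepsilon E_0.
$$

Here $\varepsilon=\ell/\Lambda+\beta^{1/s}$ in case (A), and $\varepsilon=\varepsilon_1$ in case (B).

Finally, Eq. (S9) with $\lambda=\eta_0\sqrt{\varepsilon/2}$ gives, in this limit,

$$
\big|N_S-r_S|\Omega_S|\big|\le\frac H\lambda+\tfrac12\kappa\lambda|\Omega_S|\lesssim Q_0\sqrt\varepsilon.
$$

Also $0\le N_c-r_S|\Omega_S|\le\frac12\kappa U_S^2|\Omega_S|\lesssim\beta^2Q_0$. Together these prove Eq. (5).

## V. Estimate of the measured conductance

We use the trap model of Ref. [3] for a mask height of $h\times1.8$ kHz and $N=4.72\times10^5$ sodium atoms. The reservoir obeys $\mu/h=(45+1.60\,N^{0.52})$ Hz. This gives $\mu_0/h=1472$ Hz initially and $\mu_e/h=1040$ Hz in equilibrium.

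The channel is quartic in $y$ and harmonic in $z$, so $s=7/4$. Its floor is at $V_c/h=(0.15\times1800+223)\ {\rm Hz}=493$ Hz. Then $c_*=2.75$ mm/s and $n_{1D}(\mu_0)/n_{1D}(\mu_e)=2.77$, and Eq. (1) gives

$$
I_c(\mu_0)/n_{1D}(\mu_e)=4.9\ {\rm mm/s}.
$$

The capacitance used in Ref. [3] is $C=(N/2)/(h\times1035\ {\rm Hz})$. With $G=C/\tau$ and $\tau=N/(2I_c)$, we find $hG/n_{1D}=4.7\ \mu$m. The gate calibration in that work gives instead $V_c/h=300(100)$ Hz, whose central value yields $4.2\ \mu$m.

The measured $3.7(4)\ \mu$m comes from circuit fits to whole decays at several atom numbers, whereas our $\tau$ is an initial slope. The comparison is therefore an estimate and not a precision test.
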